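# Emptiness of bounded-visit two-way Parikh automata by rounding up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filiot, Guha and Mazzocchi proved that non-emptiness of bounded-visit two-way Parikh automata is PSPACE-complete, and NP-complete when the number of visits is fixed. We give a short elementary proof. Its one arithmetic step is a pigeonhole argument that shrinks a solution of a homogeneous linear system without changing any sign. Preserving signs keeps a run connected and keeps its acceptance formula true. No result on Parikh images, integer programming or Presburger arithmetic is assumed.

## 1. The theorem and its known proofs

We use the model of [4]. A *two-way Parikh automaton* (2PA) $P$ over an alphabet $\Sigma$ consists of:

- a finite set $Q=Q^R\sqcup Q^L$ of right-reading and left-reading states, some of them initial and some final;
- transitions $\Delta\subseteq Q\times(\Sigma\cup\{\vdash,\dashv\})\times Q$, each with a weight in $\mathbb Z^d$ written in binary;
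- an existential Presburger formula $\psi(v)=\exists y\,\varphi(v,y)$, where $v$ has $d$ coordinates and $\varphi$ is a Boolean combination of linear inequalities.

On a word $a_1\cdots a_\ell$, a *configuration* is a pair $(i,q)$ of a position $0\le i\le\ell$ and a state. A transition $(p,a_i,q)$ allows the *move* $(i-1,p)\to(i,q)$ if $p\in Q^R$, and the move $(i,p)\to(i-1,q)$ if $p\in Q^L$. Initial states are right-reading. Final states have no outgoing transitions, so we may declare them right-reading too.

An *accepting run* on $u\in\Sigma^*$ is a sequence of moves on ${\vdash}u{\dashv}$ from an initial state at the left end to a final state at the right end. Its weight is the sum of the weights of its moves. We have $u\in L(P)$ if the weight of some accepting run on $u$ satisfies $\psi$.

A run is *$k$-visit* if it visits each position at most $k$ times. The automaton is $k$-visit if all its accepting runs are, and *bounded-visit* if it is $k$-visit for some $k$.

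**Theorem** (Filiot, Guha and Mazzocchi [4]). *Non-emptiness is PSPACE-complete for bounded-visit 2PA. For each fixed $k\ge1$, it is NP-complete for $k$-visit 2PA.*

### Previous proofs

The proof in [4] is the only published proof of this statement that I know. It has four steps.

1. Crossing sections give an exponentially large one-way automaton.
2. A second construction keeps the number of distinct weights polynomial.
3. The normal form for Parikh images of finite automata, due to Kopczyński and To [8], gives an exponential disjunction of small Presburger formulas.
4. Scarpellini's small-model theorem [12] bounds the length of a shortest accepted word.

For fixed $k$, it invokes the theorem of Figueira and Libkin [3] on one-way Parikh automata.

A shorter proof can be assembled from the short-run lemma for integer vector addition systems with states. See [2] for dimension three and [1, Lemma 6.11] for all dimensions. That argument extracts a short skeleton path through all visited states and groups the remaining cycles by weight. It then applies a bound on minimal solutions of linear Diophantine systems, such as Pottier's [10], and reattaches the cycles. To use it here, one must also reduce $\psi$ to systems of equations.

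### What is new

The contribution is a simpler proof of the upper bounds. We put the cycle multiplicities, the quantified variables, the values of the atoms of $\varphi$ and the constant $1$ into one vector. We shrink this vector while preserving all its signs. Then no cycle disappears, so the walk stays connected, and no atom changes its truth value.

This replaces steps 2–4 above and gives the NP bound as well. Compared with the second route, it needs no skeleton, no grouping of cycles, no normal form for $\varphi$ and no imported Diophantine bound. The upper bounds use only two outside facts:

- Euler's theorem: a connected directed multigraph in which every vertex has equal in-degree and out-degree has a closed walk using each edge exactly once.
- Savitch's theorem [11]: NPSPACE = PSPACE.

Several ideas are borrowed. Applying the pigeonhole principle to lattice points near a segment is the idea behind Pottier's bound [10], and Lemma 1 is a sign-preserving variant of it. Lemma 3 is the classical crossing-sequence argument [6, §2.6]. Gurari and Ibarra [5] combined crossing sequences with short witnesses for counter machines. Certifying a walk by its edge multiplicities is standard (see [13]), as are the two hardness reductions.

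## 2. Shrinking without changing signs

Signs take the three values $-1,0,1$.

**Lemma 1.** *Let $A$ be an integer matrix with $r$ rows, each of $\ell_1$-norm at most $M\in\mathbb N$. For every integer vector $z$ with $Az=0$ there is an integer vector $z'$ with $Az'=0$ such that, for all $i$,*

$$\operatorname{sgn}z'_i=\operatorname{sgn}z_i\qquad\text{and}\qquad |z'_i|\le\min\{|z_i|,\,(2M+1)^r\}.$$

*Proof.* By negating coordinates of $z$ together with the corresponding columns of $A$, assume $z\ge0$. Let $N=\max_i z_i$. If $N\le(2M+1)^r$, we are done. Otherwise, rounding up in each coordinate, put

$$z(t)=\Big\lceil \frac tN\,z\Big\rceil\qquad(t=1,\dots,N).$$

Then $z(1)\le\dots\le z(N)=z$, and all these vectors have the same signs as $z$. Moreover,

$$Az(t)=A\Big(z(t)-\frac tN\,z\Big)\in\{-M,\dots,M\}^r .$$

Hence $Az(s)=Az(t)$ for some $s<t$. The vector $\tilde z=z-z(t)+z(s)$ satisfies $A\tilde z=0$ and $z(s)\le\tilde z\le z$, so it has the same signs as $z$. It differs from $z$, because a coordinate equal to $N$ has dropped by $t-s$. Replace $z$ by $\tilde z$ and repeat. ∎

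## 3. Short walks

Let $G$ be a directed multigraph with a distinguished vertex $o$ and at most $m$ edges. Each edge has a weight in $\{-W,\dots,W\}^d$, where $W\ge1$. Write $w(\pi)$ for the total weight of a walk $\pi$. A *tour* is a closed walk from $o$ that leaves $o$ exactly once.

Call a multiset of edges *balanced* if every vertex has equal in-degree and out-degree in it. By Euler's theorem:

> **(E)** A multiset of edges is the edge multiset of a tour if and only if it is balanced, its edges form a connected graph, and $o$ has out-degree one in it.

Let $\varphi(v,y)$ be a Boolean combination of $r$ atoms

$$\alpha_j\cdot v+\beta_j\cdot y+\gamma_j\ge0\qquad(j=1,\dots,r)$$

with integer coefficients, where $\|\alpha_j\|_1+\|\beta_j\|_1+|\gamma_j|\le H$. Put

$$B=(2Hm^2W+3)^r.$$

**Lemma 2.** *If $\varphi(w(\pi),y)$ holds for some tour $\pi$ and integer vector $y$, then $\varphi(w(\pi'),y')$ holds for some tour $\pi'$ of length at most $m^2B$ and some integer vector $y'$ with $\|y'\|_\infty\le B$.*

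*Proof.* Write the edge multiset of $\pi$ as $x_1C_1+\dots+x_hC_h$, with simple cycles $C_i$, integers $x_i\ge1$, and $h\le m$. This is possible because a nonempty balanced multiset contains a simple cycle. Removing as many copies of that cycle as possible exhausts an edge and leaves a balanced multiset.

Let $z_j$ be the value of the left side of the $j$th atom at $(w(\pi),y)$, and let $e=1$. Then $(x,y,z,e)$ solves the $r$ homogeneous equations

$$\sum_{i=1}^h\big(\alpha_j\cdot w(C_i)\big)\,x_i+\beta_j\cdot y+\gamma_j e-z_j=0 .$$

Since $h\le m$ and $\|w(C_i)\|_\infty\le mW$, each row has $\ell_1$-norm at most $Hm^2W+1$. Let $(x',y',z',e')$ be the solution given by Lemma 1. Its entries have absolute value at most $B$.

We have $1\le x'_i\le x_i$. So the balanced multiset $\sum_i x'_iC_i$ uses exactly the same edges as $\pi$, and none more often than $\pi$ does. By (E), it is the edge multiset of a tour $\pi'$, whose length is at most $m^2B$.

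Likewise $e'=1$, so $z'_j$ is the value of the left side of the $j$th atom at $(w(\pi'),y')$. Since $z'_j$ has the same sign as $z_j$, every atom keeps its truth value. Hence so does $\varphi$. ∎

The signs of $y$ are preserved too, so the quantified variables may range over either $\mathbb Z$ or $\mathbb N$.

## 4. Runs as tours

Fix a 2PA. A *piece* on a nonempty word of length $\ell$ over $\Sigma\cup\{\vdash,\dashv\}$ is a sequence of configurations that starts at position $0$ and ends at position $\ell$ in a right-reading state. Each consecutive pair must be one of the following:

- a move;
- a *left jump* $(0,p),(0,q)$ with $p\in Q^L$;
- a *right jump* $(\ell,p),(\ell,q)$ with $p\in Q^R$.

A jump stands for an excursion outside the word and has weight zero. Thus the accepting runs on $u$ are the jump-free pieces on ${\vdash}u{\dashv}$ that go from an initial state to a final state. The *trace* of a piece at a position is the sequence of states in which it visits that position.

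**Lemma 3.** *Let $f,g$ be nonempty words, let $b=|f|$, and number the positions of $g$ starting from $b$. Restricting a piece on $fg$ to the positions $\le b$ and to the positions $\ge b$ gives pieces on $f$ and on $g$ with the same trace at $b$. Every such pair of pieces arises in this way.*

*Proof.* An excursion to the right of $b$ leaves $b$ in a right-reading state. If it returns, it becomes a right jump in the restriction to $f$. The last excursion does not return, so this restriction ends at $b$ in a right-reading state. Similarly, the restriction to $g$ starts at $b$, and each excursion from $b$ to the left becomes a left jump.

Conversely, let $\sigma$ on $f$ and $\tau$ on $g$ have the same trace $q_1\cdots q_s$ at $b$. Cut them at their visits to $b$:

$$\sigma=\sigma_0\sigma_1\cdots\sigma_{s-1},\qquad \tau=\tau_1\cdots\tau_{s-1}\tau_s .$$

Here consecutive segments share an endpoint, and a segment with index $j\ge1$ begins at the $j$th visit. For $1\le j<s$, both $\sigma_j$ and $\tau_j$ lead from $(b,q_j)$ to $(b,q_{j+1})$. Exactly one of them is a jump at $b$: it is $\sigma_j$ if $q_j\in Q^R$, and $\tau_j$ otherwise. Let $\rho_j$ be the other one. Then $\sigma_0\rho_1\cdots\rho_{s-1}\tau_s$ has no jump at $b$, so it is a piece on $fg$. Its restrictions are $\sigma$ and $\tau$. ∎

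Each move belongs to exactly one of the two restrictions, so weights add. The traces, and the jumps at the two outer ends, are unchanged by restriction.

For $k\ge1$, define a weighted multigraph $G_k$. Its vertices are $o$ and the nonempty sequences of at most $k$ states. Each piece on a single letter whose two traces have length at most $k$ gives an edge of the same weight, from its left trace to its right trace. There are two exceptions:

- A piece on $\vdash$ is used only if it starts in an initial state and has no left jump. Its edge starts at $o$.
- A piece on $\dashv$ is used only if it ends in a final state and has no right jump. Its edge ends at $o$.

A tour of $G_k$ is therefore a sequence of one-letter pieces with matching traces that spells some word ${\vdash}u{\dashv}$. Applying Lemma 3 at each inner position gives:

> **(T)** The weights of the tours of $G_k$ are exactly the weights of the $k$-visit accepting runs.

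## 5. Proof of the theorem

Let $P$ be a $k$-visit 2PA whose encoding has length $n$. An edge of $G_k$ is described by a letter and at most $2k$ configurations. From this description, its validity, endpoints and weight can be computed in time polynomial in $n$ and $k$. We can apply Lemma 2 to $G_k$ with

$$m=(2n+1)^{2k+1},\qquad W=2k\cdot2^n,\qquad H=2^n,\qquad r\le n .$$

Thus $m^2B$ has polynomially many bits in $n$ and $k$. By (T) and Lemma 2:

> **(S)** $L(P)\ne\varnothing$ if and only if $\varphi(w(\pi),y)$ holds for some tour $\pi$ of $G_k$ of length at most $m^2B$ and some $y$ with $\|y\|_\infty\le B$.

**Membership in PSPACE.** No accepting run of a bounded-visit automaton repeats a configuration. Otherwise, iterating the part between the two occurrences would give accepting runs with arbitrarily many visits. So we may take $k=|Q|$.

Guess a tour of length at most $m^2B$ one edge at a time. Store only the current vertex, the number of steps and the accumulated weight, the last two in binary. On returning to $o$, guess $y$ with $\|y\|_\infty\le B$ and evaluate $\varphi$. This is correct by (S) and uses polynomial space. Savitch's theorem removes the nondeterminism.

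**Membership in NP for fixed $k$.** Now $G_k$ can be built in polynomial time. Guess in binary a multiplicity of at most $m^2B$ for each edge, and a vector $y$ with $\|y\|_\infty\le B$. Check the conditions in (E), compute the total weight, and evaluate $\varphi$. This is correct by (S) and takes polynomial time.

**PSPACE-hardness.** Deciding whether given deterministic finite automata $D_1,\dots,D_s$ accept a common word is PSPACE-complete [9]. As in [4], build a two-way automaton that runs them in turn, rewinds between them, and accepts if all of them accept. It has polynomial size and is $2s$-visit. Give it zero weights and the constraint $0\le0$.

**NP-hardness.** Subset Sum asks whether some subfamily of given binary integers $b_1,\dots,b_s$ has a given sum $T$, and is NP-complete [7]. Build a one-way automaton that reads exactly $s$ bits, adds $b_i$ if the $i$th bit is $1$, and subtracts $T$ on reading $\dashv$. With the constraint $v=0$, its language is nonempty exactly when the instance is solvable. It is $1$-visit, hence $k$-visit for every $k\ge1$. ∎
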